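\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheoremstyle{stmt}{3pt}{3pt}{\itshape}{}{\bfseries}{}{1em}{(\thmnumber{#2})}
\theoremstyle{stmt}
\newtheorem{stmt}{}[section]

\newcommand{\xhdr}[1]{\paragraph{\bf #1.}}
\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\coll}{{\cal C}}
\newcommand{\base}{{\cal B}}
\newcommand{\cls}{{\cal F}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cantor}{\{0,1\}^{\N}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Pthree}{{\bf\Pi}^0_3}
\newcommand{\gclass}{\Game{\bf\Sigma}^0_3}

\begin{document}

\title{Language Generation and Infinite Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every countable collection of languages can be generated in the limit, and
some uncountable collections cannot. In the classical models of learning,
impossibility is explained by a combinatorial obstruction, such as a shattered
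set or an infinite mistake tree. We ask whether generation in the limit has a
theory of this kind, and we find that it instead contains the whole theory of
infinite games. For every infinite two-player game, we construct a collection
that is generatable exactly when the second player has a winning strategy, and
that has a single adversary defeating all generators exactly when the first
player does. As a result, the principle that a collection has either a
generator or such an adversary is true for Borel collections but unprovable in
Zermelo set theory with choice, and for analytic collections it is equivalent
to a large cardinal axiom. For closed collections, which are determined by
their finite traces, we find the exact complexity of generatability. It lies
beyond every Borel dimension, every tree-shattering condition, and every
countable Boolean combination of these. In the proofs, the adversary keeps a chain
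resembling the chain of critical languages that Kleinberg and Mullainathan
devised for the generator.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When a learning task is impossible, we expect to be able to point to the
reason. A class of classifiers fails to be PAC learnable because it shatters
large sets. It has no finite mistake bound because it shatters deep trees
\cite{littlestone}, and it forces infinitely many mistakes because it shatters
an infinite tree \cite{bousquet}. Each of these theorems supplies either a
learner or an obstruction, and the obstruction tells an adversary how to defeat
all learners at once.

This paper asks whether there is such a theorem for language generation. We
work in the model of Kleinberg and Mullainathan \cite{km}. An adversary lists
the strings of a language $K$ from a known collection, and a generator must,
from some point on, name strings of $K$ that have not yet been listed. The
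generator is never told whether it is right.

\xhdr{Obstructions to Generation}
Kleinberg and Mullainathan proved that every countable collection can be
generated in this sense. Li, Raman, and Tewari \cite{lrt} turned to uncountable
collections, where generation can fail. They characterized two stronger notions
of generation using a combinatorial dimension, and they asked what
characterizes generation in the limit. Hanneke, Karbasi, Mehrotra, and Velegkas
\cite{union}, who showed that a union of two generatable collections need not
be generatable, call this the main open question in the area.

The closest work to ours is the recent answer of Li, Han, Jiang, and Gao
\cite{witness}. They prove that a collection is generatable if and only if each
language $L$ can be assigned a finite witness $T(L) \subseteq L$ so that, for
every finite $S$, the languages with $T(L) \subseteq S \subseteq L$ have
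infinite intersection whenever there are any. This describes what a successful
generator looks like. It does not supply an obstruction, since to prove
impossibility one must still exclude every assignment of witnesses. They also
show that generatability of arbitrary collections is captured neither by a
dimension whose infinitude is witnessed on a countable subcollection, nor by
finite traces. Both arguments pass to a countable subcollection, and they
expressly leave room for invariants with more global structure.

Two natural possibilities therefore remain. There might be an infinite tree,
with a language of the collection on each of its branches, that is present in
every reasonably definable non-generatable collection. Trees of adversary
responses are known to characterize mistake bounds for generation
\cite{noregret}. Or there might be a dimension or a shattering condition that
works for {\em closed} collections, where the finite traces lose no
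information.

\xhdr{Our Results: Generation Simulates Every Infinite Game}
We settle both questions, by showing that each infinite two-player game of
perfect information with countably many moves is equivalent to the generation
problem for some collection.

For the first question, we consider the most permissive kind of tree: an
arbitrary adversary strategy that defeats all generators. We call this a
{\em spoiler}. Martin's determinacy theorem implies at once that every
non-generatable Borel collection has a spoiler. We prove the converse
implication, so that this fact cannot be established in Zermelo set theory with
choice. For analytic collections, the same statement is equivalent to the
existence of sharps, a large cardinal axiom. If that axiom fails, then some
analytic collection is not generatable even though {\em all of its Borel
subcollections are}. We also define one specific collection that is generatable
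if and only if $0^\sharp$ exists.

For the second question, we prove that generatability of closed collections is
exactly as hard as deciding the winner of a game at the third level of the
Borel hierarchy. This excludes dimensions and shattering conditions in a sense
made precise in Section \ref{sec:model}.

\xhdr{General Connections to Learning Theory}
Our main tool resembles the idea at the center of \cite{km}. Their generator cannot
identify the target, so it keeps a nested chain of consistent {\em critical}
languages and draws a string from the last one. That string lies in every
language of the chain, whichever of them turns out to matter. Our adversary has
a parallel difficulty: it cannot identify which line of play the generator is
pursuing. It too keeps a nested chain of consistent languages and draws from
the last. To revise the chain, it compares finite prefixes whose length grows
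along the chain, a device from Friedberg's construction of a maximal set
\cite{friedberg}. The task it solves, selecting a convergent subsequence, was
suggested by work on selectors for tall families \cite{grebik}.

Learnability is already known to depend on the axioms of set theory in some
models \cite{emx,positive}. The original example concerns distributions on the
real line and turns on the size of the continuum. Here the domain is a
countable set of strings, and the relevant axioms are those of determinacy. In
this respect our theorem is closer to Finkel's result that context-free games
have the strength of effective analytic determinacy \cite{finkel}. Infinite
games also underlie the theory of universal learning \cite{bousquet}, but there
one player's victory is always visible at a finite step, and so determinacy is
elementary.

\section{Formal Model and Results}
\label{sec:model}

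Let $U$ be a countably infinite set of strings. A {\em language} is an infinite
subset of $U$, and a {\em collection} $\coll$ is any set of languages. In each
step $t = 1, 2, \ldots$, the adversary names a string $w_t$, and then the
generator names a string $a_t$. We write $S_t = \{w_1, \ldots, w_t\}$ and
$K = \bigcup_t S_t$. The output $a_t$ is {\em wrong} if $a_t \notin K - S_t$.
The adversary wins if $K \in \coll$ and infinitely many outputs are wrong, and
otherwise the generator wins.

\xhdr{Generators and Spoilers}
A strategy for either side is an arbitrary function of the moves made so far.
\begin{itemize}
\item {\em Generation (from \cite{km,lrt}):} The collection $\coll$ is
{\em generatable} if the generator has a winning strategy. As strategies are
deterministic, it makes no difference whether the adversary fixes $K$ and its
enumeration in advance.
\item {\em Spoilers:} A {\em spoiler} for $\coll$ is a winning strategy for the
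adversary. We can picture it as a tree with an example at each node and an edge
for each possible output, in which every branch enumerates a language of
$\coll$ and contains infinitely many wrong outputs.
\end{itemize}
We say that $\coll$ {\em satisfies the dichotomy} if it is generatable or has a
spoiler. It cannot do both. Some impossibility proofs inspect an entire
generator before constructing an enumeration that defeats it. We will see in
\rf{stmt:refutation} that every Borel construction of this type also yields a
spoiler.

We view subsets of $U$ as points of the product space $\{0,1\}^U$, and we use
the standard terminology of \cite{kechris}. In particular, a set is
{\em analytic} if it is the projection of a Borel set, {\em coanalytic} if its
complement is analytic, and $\Pthree$ if it is a countable intersection of
countable unions of closed sets. A collection whose languages depend in a Borel
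way on a real parameter is analytic.

\xhdr{Infinite Games}
Let $X$ be a countable set and let $A \subseteq X^{\N}$. In the {\em game} $A$,
Players I and II take turns choosing elements of $X$, with I going first. A
finite sequence of moves is a {\em position} and an infinite one is a
{\em play}. Player I wins the plays in $A$, and II wins the others. The game is
{\em determined} if one of the players has a winning strategy.

It is enough to consider $X = \{0,1\}$, by a standard coding. The player whose
turn it is spells the $n$th element of $X$ as $n$ ones followed by a zero, while
the opponent's bits are ignored, and a player who never finishes a move loses.
This preserves the existence of a winning strategy for each player. It replaces
$A$ by $E \cup \delta^{-1}(A)$, where $E$ is a fixed $F_\sigma$ set and $\delta$
is a fixed continuous map on a $G_\delta$ set. It therefore preserves the
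properties of being $\Pthree$, Borel, analytic, or coanalytic.

Our main result is the following.

\begin{stmt}
For every $A \subseteq \cantor$ there is a collection $\coll_A$ with these
properties.
\begin{itemize}
\item[(a)] $\coll_A$ is generatable if and only if II has a winning strategy in
$A$.
\item[(b)] $\coll_A$ has a spoiler if and only if I has a winning strategy in
$A$.
\item[(c)] $\coll_A = \base_0 \cup \lambda^{-1}(A)$, where the Borel collections
$\base_0, \base_1$ and the Borel map $\lambda : \base_1 \to \cantor$ do not
depend on $A$. In particular, $\coll_A$ is Borel, analytic, or coanalytic
whenever $A$ is.
\end{itemize}
\label{stmt:main}
\end{stmt}

To draw conclusions from it, we use the following published theorems. We work
in ZFC unless we say otherwise. ZC denotes Zermelo set theory with choice, which
omits the axiom of replacement.

\begin{stmt}
(a) A game is determined if the winning set of either player is $\Pthree$, and
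this is provable in ZC (Davis \cite{davis}).

(b) Every Borel game is determined (Martin \cite{martin75}), and this is not
provable in ZC (Friedman \cite{friedman}).

(c) All analytic games are determined if and only if every real has a sharp.
All effectively analytic (lightface $\Sigma^1_1$) games are determined if and
only if $0^\sharp$ exists (Martin \cite{martin70}, Harrington
\cite{harrington}).
\label{stmt:known}
\end{stmt}

We will not need the definition of a sharp. Both hypotheses in (c) follow from
the existence of a measurable cardinal. Both are false in G\"odel's
constructible universe, so neither is provable in ZFC if ZFC is consistent.

\begin{stmt}
(a) Every Borel collection satisfies the dichotomy, and this is not provable in
ZC.

(b) Every analytic collection satisfies the dichotomy if and only if every real
has a sharp.

(c) If some real has no sharp, then there is a non-generatable analytic
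collection all of whose Borel subcollections are generatable.

(d) There is an explicitly defined collection, the union of an analytic and a
coanalytic set, that is generatable if and only if $0^\sharp$ exists.
\label{stmt:consequences}
\end{stmt}

Sections \ref{sec:obs} through \ref{sec:games} contain the proofs of
\rf{stmt:main} and \rf{stmt:consequences}.

\xhdr{A Result for Closed Collections}
Take $U$ to be a set of strings over a finite alphabet, and let $L[n]$ be the
set of strings in $L$ of length at most $n$. The {\em traces} of $\coll$ are the
pairs $(n, L[n])$ with $L \in \coll$. Its {\em description} is the sequence of
bits recording which pairs $(n,F)$ are traces, and we regard this as a point of
$\cantor$. A closed collection is determined by its description.

The familiar criteria for learnability are simple properties of the
description. Finiteness of the VC dimension, the Littlestone dimension, or the
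closure dimension is a Borel property. By a {\em shattering condition} we mean
any statement that there exists a countable object, such as an infinite labeled
tree, standing in a Borel relation to the description. Shattering conditions
are thus the analytic properties. Their negations include the statements that a
tree built from the description in a Borel way has an ordinal rank.

For $A \subseteq \cantor \times \N^{\N}$, write $A_z = \{x : (z,x) \in A\}$. The
class $\gclass$ consists of all sets of the form
$$\{z \in \cantor : \mbox{II has a winning strategy in } A_z\},
\qquad A \in \Pthree.$$

\begin{stmt}
The set of descriptions of generatable closed collections belongs to $\gclass$,
and every set in $\gclass$ reduces to it by a continuous map whose values are
descriptions of closed collections. Consequently, no property in the
$\sigma$-algebra generated by the analytic sets characterizes generatability of
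closed collections.
\label{stmt:closed}
\end{stmt}

The proof is in Section \ref{sec:closed}. There is no conflict with the
finite-witness theorem of \cite{witness}, whose condition quantifies over
assignments defined on the whole uncountable collection. Our result shows that
their condition cannot be reduced to any of the forms above.

\xhdr{Extensions and Generalizations}
In Section \ref{sec:extend} we show that the same hardness holds when the
enumeration may contain finitely many errors and omissions. We also give a
generatable closed collection with decidable traces for which no successful
generator is computable, or even hyperarithmetic.

\section{Initial Observations}
\label{sec:obs}

All countably infinite sets of strings are interchangeable for our purposes, so
we choose a convenient one:
$$U = \{p\#y \;:\; p, y \in \{0,1\}^*\}.$$
We order $U$ by length, breaking ties lexicographically. We think of $p$ as a
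position in a game, say that the string $u = p\#y$ is {\em at} $p$, and write
$\pos(u) = p$. The role of $y$ is to provide infinitely many strings at each
position. For a play $x$, let $x[n]$ be its prefix of length $n$.

\subsection{Review of Spoilers for Identification}

For comparison, we recall why nothing like \rf{stmt:consequences} happens for
identification, where the learner must eventually guess $K$ itself. Let $\coll$
be an analytic collection that cannot be identified in the limit. Standard
arguments give one adversary that defeats all learners.

If $\coll$ is uncountable, it contains a nonempty perfect set. The adversary
fixes longer and longer traces of this perfect set, enumerating the strings in
them, and it chooses each new trace to disagree with the learner's latest
guess. The resulting language differs from every guess.

If $\coll$ is countable, then by Angluin's criterion \cite{angluin} there is an
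$L \in \coll$ each of whose finite subsets lies in some $L' \in \coll$ with
$L' \subsetneq L$. Following Gold \cite{gold}, the adversary picks such an $L'$
containing the current sample, and enumerates it until the learner guesses
$L'$. It then reveals the first unseen string of $L$ and repeats. The learner
fails on some $L'$ if a stage lasts forever, and on $L$ otherwise.

\subsection{Strategies as Languages}

We now begin the construction. Let $\sigma$ be a strategy for I in a binary
game, that is, a function from positions of even length to bits. Let $T_\sigma$
be the set of positions in which all of I's moves follow $\sigma$, and let
$$M_\sigma = \{u \in U : \pos(u) \in T_\sigma\}.$$
Call a set $D \subseteq U$ {\em thin} if it has at most one string of each
length. (An example in \cite{noregret} uses deletions of this type.) All our
languages will come from the collection
$$\base = \{M_\sigma - D \;:\; \sigma \mbox{ is a strategy for I and }
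D \subseteq M_\sigma \mbox{ is thin}\}.$$
A thin set cannot contain both $p\#y0$ and $p\#y1$. Hence $M_\sigma - D$ has
infinitely many strings at each position of $T_\sigma$, and none elsewhere.

Suppose that the generator has in mind a strategy $\tau$ for II. It can read
I's moves from the sample and answer them using $\tau$.

\begin{stmt}
The generator $G_\tau$ acts as follows in step $t$. Start with the empty
position $q$. While $S_t$ has a string at $q0$ or $q1$, let $b$ be the bit for
which $S_t$ has more strings at $qb$, taking $b=0$ in a tie, and replace $q$ by
$q\,b\,\tau(qb)$. Let $q_t$ be the final position. Output $q_t\#0^m$, for the
least $m$ that makes this string longer than all strings of $S_t$ and all
earlier outputs.
\label{def:generator}
\end{stmt}

The loop stops because $S_t$ is finite. Let $\sigma * \tau$ denote the play that
results when the players follow $\sigma$ and $\tau$.

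\begin{stmt}
Run $G_\tau$ on an enumeration of $M_\sigma - D \in \base$. Then every $q_t$ is
a prefix of $\sigma * \tau$, and $|q_t| \to \infty$. If infinitely many outputs
are wrong, then $D$ has strings at arbitrarily long prefixes of
$\sigma * \tau$.
\label{stmt:generator}
\end{stmt}

\begin{proof}
If $q$ is a prefix of $\sigma * \tau$ of even length, then $q\,\sigma(q)$ is the
only one of $q0$ and $q1$ in $T_\sigma$. So the loop never leaves
$\sigma * \tau$. The language has a string at each prefix of $\sigma * \tau$,
and each such string is eventually enumerated, so $|q_t| \to \infty$. Finally,
every output lies in $M_\sigma - S_t$, so every wrong output lies in $D$.
\end{proof}

\subsection{The Failure of Irrevocable Deletion}

Say that a play $x$ is a {\em limit} of $D$ if each prefix of $x$ is a prefix of
$\pos(u)$ for some $u \in D$. By \rf{stmt:generator}, the adversary can defeat
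$G_\tau$ only by making $\sigma * \tau$ a limit of $D$. So if we require the
limits of $D$ to be wins for I, then a winning $\tau$ gives a successful
generator. Quantifying over all limits could take us outside the Borel or
analytic sets, and for this reason we will allow $D$ at most one limit.

This leaves the adversary with a problem. An arbitrary generator need not
follow any $\tau$, and it may scatter its outputs across $T_\sigma$. The
adversary must delete infinitely many of them while creating at most one limit.

The obvious plan is to decide, as each output arrives, whether to delete it for
good. No plan of this form works. The generator can fix two plays $x \neq x'$
consistent with $\sigma$, and produce fresh strings at longer and longer
prefixes of $x$ until one is deleted. It then switches to $x'$ until one is
deleted there, switches back, and so on. Either only finitely many outputs are
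deleted, or both $x$ and $x'$ are limits.

The adversary does have one further freedom. A string that it has enumerated
can never be taken back, but a string that it has withheld can be released at
any time. The next section shows that this is enough.

\section{Defeating a Generator via Critical Languages}
\label{sec:critical}

We will use the same adversary twice, with different rules for releasing
strings, so we describe it in general terms.

\begin{stmt}
A {\em rule} specifies, for each integer $e \geq 1$ and all positions $p$ and
$q$, whether {\em $q$ displaces $p$ at rank $e$}. We apply the same term to
strings at these positions.
\begin{itemize}
\item The rule {\em terminates on $\sigma$} if there is no rank $e$ and infinite
sequence $p_1, p_2, \ldots$ in $T_\sigma$ such that $p_{j+1}$ displaces $p_j$ at
rank $e$ for every $j$.
\item A finite or infinite thin set $\{d_1, d_2, \ldots\}$, listed by increasing
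length, is {\em stable} if there are no $e < f$ such that $d_f$ displaces $d_e$
at rank $e$.
\end{itemize}
\label{def:rule}
\end{stmt}

\xhdr{The chain of critical languages}
Fix a rule and a strategy $\sigma$. The adversary keeps a list
$d_1, \ldots, d_k$ of withheld strings, initially empty, and we call $e$ the
{\em rank} of $d_e$. The list defines the {\em critical languages}
$$L_e = M_\sigma - \{d_1, \ldots, d_e\}, \qquad 0 \leq e \leq k.$$
We will maintain $L_0 \supseteq L_1 \supseteq \cdots \supseteq L_k \supseteq S_t$.
Thus each language in the chain contains the sample and is contained in its
predecessors, as in the definition of criticality in \cite{km}. The adversary
does not know how much of the current chain will survive. By enumerating from
the last language, it keeps all of them consistent with the sample.

\begin{stmt}
The adversary $H_\sigma$ acts as follows in step $t$.
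\begin{itemize}
\item[(i)] It enumerates the first string $w_t$ of $L_k - S_{t-1}$, and receives
the output $a_t$.
\item[(ii)] It {\em admits} $a_t$ if $a_t \in M_\sigma - S_t$ and $a_t$ is longer
than every previously admitted output. If $a_t$ is not admitted, the step ends.
\item[(iii)] Let $e \leq k$ be least such that $a_t$ displaces $d_e$ at rank $e$,
and let $e = k+1$ if there is no such rank. The new list is
$d_1, \ldots, d_{e-1}, a_t$.
\end{itemize}
\label{def:adversary}
\end{stmt}

Part (i) is always possible, since $M_\sigma$ is infinite.

\begin{stmt}
At the end of each step $t$, the list is a stable subset of $M_\sigma - S_t$ in
order of strictly increasing length.
\label{stmt:invariant}
\end{stmt}

\begin{proof}
We use induction on $t$. Part (i) never enumerates a string on the list. An
admitted output lies in $M_\sigma - S_t$ and is longer than all strings on the
list. If it is placed at rank $e$, then by the minimality of $e$ it does not
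displace $d_i$ at rank $i$ for any $i < e$.
\end{proof}

\xhdr{The language that is enumerated}
Let $D$ be the set of strings that enter the list and never leave it.

\begin{stmt}
Against any sequence of outputs, $D$ is a thin, stable subset of $M_\sigma$, and
$H_\sigma$ enumerates exactly $K = M_\sigma - D$.
\label{stmt:enumerates}
\end{stmt}

\begin{proof}
A string keeps its rank while it is on the list. When it leaves, so do all
strings of higher rank, and by (ii) none of them returns. Hence the ranks of the
strings in $D$ form an initial segment of the positive integers, and each finite
initial segment of $D$ is eventually an initial segment of the list. By
\rf{stmt:invariant}, $D$ is thin and stable, and none of its strings is ever
enumerated. So $K \subseteq M_\sigma - D$.

Now let $u \in M_\sigma - D$. From some step on, $u$ is off the list and so
belongs to the last critical language. If $u$ were never enumerated, then every
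later $w_t$ would precede $u$ in the order on $U$. This is impossible, since the
$w_t$ are distinct and $u$ has finitely many predecessors.
\end{proof}

The remaining point is that every level of the chain eventually stops changing,
although the adversary need never know when this has happened.

\begin{stmt}
If the rule terminates on $\sigma$, then every sequence of outputs played
against $H_\sigma$ is wrong infinitely often.
\label{stmt:defeats}
\end{stmt}

\begin{proof}
Suppose that $a_t \in K - S_t$ for all $t \geq t^*$. Each string of $K$
eventually enters $S_t$, so no string is output infinitely often. The lengths of
the outputs are therefore unbounded. Since $K \subseteq M_\sigma$, infinitely
many outputs are admitted.

We show by induction that each rank $e$ acquires a permanent occupant. Consider
a step by which all lower ranks have theirs. Every later admitted output is
placed at rank $e$ or higher, so rank $e$ is occupied from the next admission
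onward. After that, its occupant changes only when it is replaced by a string
that displaces it at rank $e$. All these strings are at positions in $T_\sigma$,
and the rule terminates on $\sigma$. So there are only finitely many changes.

Thus $D$ is infinite. Each string of $D$ is an output, and it lies outside $K$
by \rf{stmt:enumerates}. This contradicts the choice of $t^*$.
\end{proof}

\xhdr{A rule that forces convergence}
Let $h_e(p)$ be the first $e$ bits of the infinite sequence $p000\cdots$. In the
{\em lexicographic rule}, $q$ displaces $p$ at rank $e$ when $h_e(q)$ is
lexicographically greater than $h_e(p)$.

\begin{stmt}
The lexicographic rule terminates on every $\sigma$, and every set that is
stable for it has at most one limit.
\label{stmt:lex}
\end{stmt}

\begin{proof}
Termination holds because $h_e$ takes only $2^e$ values. A finite set has no
limit, so let $\{d_1, d_2, \ldots\}$ be infinite and stable, and put
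$p_e = \pos(d_e)$. Fix $n \geq 1$. For $e \geq n$, stability gives
$h_e(p_{e+1}) \leq h_e(p_e)$, and truncating gives $h_n(p_{e+1}) \leq h_n(p_e)$.
So $h_n(p_e)$ is eventually constant as $e$ grows. If $x$ is a limit, then
infinitely many $p_e$ extend $x[n]$, and so $x[n]$ is this constant value. Since
$n$ was arbitrary, there is at most one such $x$.
\end{proof}

\section{Simulating a Game via a Collection}
\label{sec:games}

We can now define the collection in \rf{stmt:main}.

\begin{stmt}
$\coll_A$ consists of the languages $M_\sigma - D \in \base$ for which either $D$
has no limit, or $D$ has exactly one limit and this limit belongs to $A$.
\label{def:collection}
\end{stmt}

\begin{proof}[Proof of \rf{stmt:main}(c)]
The pairs $(\sigma, D)$ with $D \subseteq M_\sigma$ thin form a compact set, and
$M_\sigma - D$ is a continuous function of the pair. So $\base$ is closed. From
$L = M_\sigma - D$ we can recover $T_\sigma$, since $p \in T_\sigma$ if and only
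if $p\#0 \in L$ or $p\#1 \in L$. Hence $M_\sigma$ and $D = M_\sigma - L$ are
continuous functions of $L \in \base$.

Let $N_p$ be the set of $L \in \base$ for which $D$ has a limit extending $p$. By
K\H{o}nig's lemma, $L \in N_p$ if and only if $D$ has strings at arbitrarily long
extensions of $p$. So $N_p$ is Borel. Let $\base_0$ consist of the languages of
$\base$ that lie in no $N_p$. Let $\base_1$ consist of those that lie in some
$N_p$, but in no $N_p \cap N_q$ with $p$ and $q$ incomparable. These Borel sets
correspond to the cases of no limit and exactly one limit. Let $\lambda$ send
each $L \in \base_1$ to its limit. The preimage of the set of plays extending $p$
is $\base_1 \cap N_p$, so $\lambda$ is Borel. By definition,
$\coll_A = \base_0 \cup \lambda^{-1}(A)$.
\end{proof}

One direction of each of (a) and (b) follows from what we have already done.

\begin{stmt}
If $\tau$ is a winning strategy for II in $A$, then $G_\tau$ generates
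$\coll_A$. If $\sigma$ is a winning strategy for I in $A$, then $H_\sigma$ with
the lexicographic rule is a spoiler for $\coll_A$.
\label{stmt:forward}
\end{stmt}

\begin{proof}
Suppose $G_\tau$ fails on an enumeration of some $M_\sigma - D \in \coll_A$. By
\rf{stmt:generator}, $\sigma * \tau$ is a limit of $D$. It therefore lies in $A$,
and so $\tau$ is not winning.

Now let $\sigma$ be winning. By \rf{stmt:enumerates} and \rf{stmt:lex},
$H_\sigma$ enumerates a language $M_\sigma - D \in \base$ in which $D$ has at most
one limit. All prefixes of such a limit lie in $T_\sigma$, so it is consistent
with $\sigma$ and belongs to $A$. Thus the language is in $\coll_A$. By
\rf{stmt:defeats}, infinitely many outputs are wrong.
\end{proof}

\subsection{Recovering a Winning Strategy}

The converse needs another idea, since a successful generator may look nothing
like any $G_\tau$. What it gives us directly is a way to take a {\em complete}
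strategy $\sigma$ and find a play on which $\sigma$ loses. A winning strategy
for II must do without advance knowledge of $\sigma$. We close this gap with a
fixed-point argument in the style of the recursion theorem. The statement
concerns games in general and may be folklore.

\begin{stmt}
Consider games with moves in a countable set $X$. Let $P$ be one of the players
and $Q$ the other. Suppose that $f$ assigns to each strategy $\pi$ for $P$ a
play $f(\pi)$ consistent with $\pi$, and that the graph of $f$ is Borel. Then $Q$
has a strategy all of whose plays lie in the range of $f$. If the graph is
$\Pthree$, this is provable in ZC.
\label{stmt:fixed-point}
\end{stmt}

\begin{proof}
List the positions at which $P$ moves as $p_0, p_1, \ldots$, without repetition,
so that each comes after those of its proper prefixes that are on the list. For
$z \in X^{\N}$, let $\pi_z$ be the strategy with $\pi_z(p_j) = z_j$.

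Consider an auxiliary game in which the players build a play $x$ as usual, but
each time $Q$ replies to a move of $P$, it also announces the next term of a
sequence $z$. Player $Q$ wins if $x = f(\pi_z)$. This game is determined by
\rf{stmt:known}(b), and by \rf{stmt:known}(a) if the graph of $f$ is $\Pthree$.

Suppose that $P$ has a winning strategy $\rho$ in it. When the play reaches
$p_j$, the number $\ell_j$ of terms announced equals the number of earlier moves
by $P$. Those moves were made at distinct proper prefixes of $p_j$, so
$\ell_j \leq j$. We can therefore define a sequence $z$ recursively by
$$z_j = \rho(p_j;\, z_0, \ldots, z_{\ell_j - 1}).$$
With this definition, $\pi_z$ is exactly the way $\rho$ plays when $Q$ announces
$z$. The play $x = f(\pi_z)$ is consistent with $\pi_z$, so $(x,z)$ is a play of
the auxiliary game consistent with $\rho$. But $Q$ wins this play, a
contradiction.

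Hence $Q$ has a winning strategy in the auxiliary game. By following it and
keeping $z$ to itself, $Q$ always produces a play in the range of $f$.
\end{proof}

We apply this once for each player.

\begin{stmt}
If $\coll_A$ is generatable, then II has a winning strategy in $A$.
\label{stmt:back-II}
\end{stmt}

\begin{proof}
Let $G$ generate $\coll_A$. For any strategy $\sigma$ for I, run $H_\sigma$ with
the lexicographic rule against $G$, and let $M_\sigma - D$ be the language
enumerated. By \rf{stmt:defeats} and \rf{stmt:lex}, $G$ is wrong infinitely
often, so this language is not in $\coll_A$. Since $D$ is thin and has at most
one limit, it must have exactly one limit, and that limit is outside $A$. Call it
$f(\sigma)$. It is consistent with $\sigma$, because $D \subseteq M_\sigma$.

We have $x = f(\sigma)$ if and only if
\begin{quote}
for every $n$, there are a string $u$ and a step $t$ such that $\pos(u)$ extends
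$x[n]$, and for every $s \geq t$, the string $u$ is on the list at the end of
step $s$.
\end{quote}
The first $s$ steps of the run consult only finitely many values of $\sigma$.
The condition inside the quantifiers is therefore clopen in $(\sigma,x)$, and the
graph of $f$ is $\Pthree$. By \rf{stmt:fixed-point}, II has a strategy whose
plays all lie in the range of $f$, which is disjoint from $A$.
\end{proof}

\begin{stmt}
If $\coll_A$ has a spoiler, then I has a winning strategy in $A$.
\label{stmt:back-I}
\end{stmt}

\begin{proof}
For any strategy $\tau$ for II, run $G_\tau$ against the spoiler. The result is
an enumeration of some $M_\sigma - D \in \coll_A$ with infinitely many wrong
outputs. By \rf{stmt:generator}, the positions $q_t$ are prefixes of a single
play $f(\tau) = \sigma * \tau$, their lengths tend to infinity, and $f(\tau)$ is a
limit of $D$. So $f(\tau)$ is consistent with $\tau$ and lies in $A$.

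The first $t$ steps consult only finitely many values of $\tau$. Any $\tau'$ that
agrees with these values produces the same $q_t$, which is then also a prefix of
$f(\tau')$. Hence $f$ is continuous, and its graph is closed. By
\rf{stmt:fixed-point}, I has a strategy whose plays all lie in $A$.
\end{proof}

Statements \rf{stmt:forward}, \rf{stmt:back-II}, and \rf{stmt:back-I} complete
the proof of \rf{stmt:main}. Apart from elementary arguments, the proof used only
the $\Pthree$ case of \rf{stmt:fixed-point}, so it can be carried out in ZC.

The general case of \rf{stmt:fixed-point} shows that our definition of a spoiler
is not restrictive.

\begin{stmt}
A collection $\coll$ has a spoiler if and only if there is a Borel map taking
each generator to an enumeration of a language in $\coll$ on which that
generator fails.
\label{stmt:refutation}
\end{stmt}

\begin{proof}
Running a spoiler against a generator gives a continuous map of this kind.
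Conversely, given such a map, interleave each enumeration with the generator's
outputs on it. This assigns to each generator, in a Borel way, a play consistent
with it that the adversary wins. Now apply \rf{stmt:fixed-point} with $X = U$.
\end{proof}

\subsection{The Strength of the Dichotomy}

\begin{proof}[Proof of \rf{stmt:consequences}]
The generation problem for $\coll$ is itself a game with moves in $U$. The set
$K$ is a Borel function of the play, and the condition that infinitely many
outputs are wrong is the $\Pthree$ condition
\begin{equation}
\forall t \;\exists s \geq t \;\;
\bigl[\, a_s \in S_s \ \mbox{ or } \ \forall r \;\, w_r \neq a_s \,\bigr].
\tag{$*$}
\end{equation}
So this game is Borel if $\coll$ is Borel, and analytic if $\coll$ is analytic.
Determinacy for either class of games thus implies the dichotomy for the same
class of collections. Conversely, if $\coll_A$ satisfies the dichotomy, then $A$
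is determined, by \rf{stmt:main}. For each of the two classes, the dichotomy is
therefore equivalent to determinacy, provably in ZC. Parts (a) and (b) now
follow from \rf{stmt:known}.

For (c), use (b) to find an analytic collection that is not generatable and has
no spoiler. A non-generatable Borel subcollection would have a spoiler by (a),
and this would also be a spoiler for the whole collection.

For (d), let $A_0, A_1, \ldots$ be the standard enumeration of the effectively
analytic subsets of $\N^{\N}$. Consider the game in which I names a number $n$,
II chooses which side to take in $A_n$, and they then play $A_n$ with these
roles. (If II chooses to go first, I makes one ignored move.) Player II has a
winning strategy if and only if every $A_n$ is determined, which by
\rf{stmt:known}(c) holds if and only if $0^\sharp$ exists. Splitting according to
II's choice of side, we see that I's winning set is the union of an analytic and
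a coanalytic set. Code this game in binary and apply \rf{stmt:main}.
\end{proof}

\section{Generation for Closed Collections of Languages}
\label{sec:closed}

The collection $\coll_A$ need not be closed, since its definition refers to the
limiting behavior of $D$. To prove \rf{stmt:closed}, we move the winning
condition into the rule. Stability is a closed condition for every rule, because
any violation appears in a finite initial segment of $D$.

\xhdr{Informal version of the argument}
A {\em coloring} is a function $c$ from positions to nonnegative integers. It
defines the game
$$A(c) = \{x \in \cantor : c(x[n]) \to \infty \mbox{ as } n \to \infty\},$$
and we will check that every $\Pthree$ game has this form. When the adversary
withholds a string at rank $e$, we read this as a promise that no color at most
$e$ will appear further along that line of play. If a later output exposes such
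a color, the string is released. Under a winning strategy for I, the promise at
each rank is broken only finitely often. Under a winning strategy for II, some
color recurs forever, and promises of high rank along that play cannot be kept.

\xhdr{The proof}
In the {\em rule for $c$}, the position $q$ displaces $p$ at rank $e$ if $p$ is a
prefix of $q$ and some prefix $r$ of $q$ with $|r| > |p|$ has $c(r) \leq e$. Let
$$\cls_c = \{M_\sigma - D \in \base \;:\; D \mbox{ is stable under the rule for } c\}.$$

\begin{stmt}
The collection $\cls_c$ is closed. Its traces of the form $(n,F)$ can be computed
from the values of $c$ on positions of length less than $n$.
\label{stmt:traces}
\end{stmt}

\begin{proof}
A set $D$ is a thin, stable subset of $M_\sigma$ if and only if every $D[n]$ is.
So the permitted pairs $(\sigma,D)$ form a compact set, and $\cls_c$ is a
continuous image of it. Replacing $D$ by $D[n]$ gives another permitted pair with
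the same trace at length $n$. We can therefore find these traces by trying all
subsets of $U[n]$ and all choices of $\sigma$ on positions of length less than
$n$. The test for stability involves only the colors of such positions.
\end{proof}

\begin{stmt}
$\cls_c$ is generatable if and only if II has a winning strategy in $A(c)$.
\label{stmt:closed-equiv}
\end{stmt}

\begin{proof}
Let $\tau$ be winning for II, and suppose that $G_\tau$ fails on an enumeration
of $M_\sigma - D \in \cls_c$. Write $D = \{d_1, d_2, \ldots\}$ in order of length,
and let $x = \sigma * \tau$. Since $x \notin A(c)$, there is a $k$ such that
$c(x[n]) \leq k$ for infinitely many $n$. By \rf{stmt:generator}, $D$ has strings
at arbitrarily long prefixes of $x$. Choose $e \geq k$ with $d_e$ at a prefix of
$x$. Next choose $n > |\pos(d_e)|$ with $c(x[n]) \leq k$, and then choose $f > e$
with $d_f$ at a prefix of $x$ of length at least $n$. Now $d_f$ displaces $d_e$ at
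rank $e$, contradicting stability. So $G_\tau$ generates $\cls_c$.

Suppose instead that II has no winning strategy. Since $A(c)$ is $\Pthree$,
Player I has a winning strategy $\sigma$ by \rf{stmt:known}(a). We claim that the
rule for $c$ terminates on $\sigma$. In an infinite sequence of displacements at
rank $e$ within $T_\sigma$, each position would properly extend the one before.
Their union would be a play consistent with $\sigma$ that has infinitely many
prefixes of color at most $e$, and I would lose this play. This proves the claim.
By \rf{stmt:enumerates} and \rf{stmt:defeats}, $H_\sigma$ with the rule for $c$ is
a spoiler for $\cls_c$, and so $\cls_c$ is not generatable.
\end{proof}

We also need some standard properties of $\gclass$, whose proofs we include.

\begin{stmt}
The class $\gclass$ contains all analytic and coanalytic sets. It is closed under
continuous preimages, countable unions, and countable intersections. It is not
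closed under complements.
\label{stmt:class}
\end{stmt}

\begin{proof}
Let $Z$ be the projection of a closed set $F \subseteq \cantor \times \N^{\N}$. To
obtain $Z$, let II's moves form a sequence $y$, and let II win when
$(z,y) \in F$. To obtain its complement, give this task to I. Continuous
preimages of $\Pthree$ sets are $\Pthree$. For a countable union of sets in the
class, let II choose which game to play; for an intersection, let I choose.

Finally, let $V \subseteq \cantor \times \cantor \times \N^{\N}$ be a $\Pthree$ set
whose sections $V_y$ include every $\Pthree$ subset of $\cantor \times \N^{\N}$
\cite[22.3]{kechris}. The set
$Z^* = \{z : \mbox{II has a winning strategy in } V_{z,z}\}$ is in $\gclass$. If
its complement were defined in the same way by a section $V_y$, we would have
$y \in Z^*$ if and only if $y \notin Z^*$.
\end{proof}

\begin{proof}[Proof of \rf{stmt:closed}]
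We begin with the upper bound. A sequence $z$ describes a closed collection of
infinite languages exactly when two conditions hold. First, the sets it lists at
each length $n$ are the restrictions of those it lists at length $n+1$. Second,
for each finite $F \subseteq U$, some pair $(n,F[n])$ is not listed. These
conditions are Borel. For such a $z$, the set $K$ belongs to the collection if
and only if, for every $n$, there are infinitely many $t$ such that $z$ lists
$(n,S_t[n])$. Together with $(*)$, this makes the adversary's winning condition
$\Pthree$ jointly in $z$ and the play. By \rf{stmt:class}, the descriptions of
generatable closed collections form a set in $\gclass$.

For the lower bound, let $Z \in \gclass$ be defined by a $\Pthree$ set $A$. After
coding moves in binary, we may assume $A \subseteq \cantor \times \cantor$. Write
the complement of $A$ as a union of $G_\delta$ sets $B_0, B_1, \ldots$. For each
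$k$ there is a set $R_k$ of pairs of finite sequences such that
$$(z,x) \in B_k \iff (z[n],x[n]) \in R_k \mbox{ for infinitely many } n.$$
To see this, write $B_k$ as the intersection of decreasing open sets
$O_0, O_1, \ldots$, with $O_0$ the whole space. For a pair of length $n$, consider
the largest $j \leq n$ such that all its infinite extensions lie in $O_j$. Put the
pair in $R_k$ when this number is larger than it was at length $n-1$.

For a position $p$ of length $n$, let $c_z(p)$ be the least $k \leq n$ with
$(z[n],p) \in R_k$, or $n$ if there is none. Then $c_z(x[n]) \to \infty$ if and
only if each $R_k$ is met only finitely often. Hence $A(c_z) = A_z$. Let
$\varphi(z)$ be the description of $\cls_{c_z}$. The map $\varphi$ is continuous
by \rf{stmt:traces}. By \rf{stmt:closed-equiv}, $\varphi(z)$ describes a
generatable collection if and only if $z \in Z$.

For the last assertion, let $\Delta$ be the family of sets $Y$ such that both $Y$
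and its complement are in $\gclass$. By \rf{stmt:class}, $\Delta$ is a
$\sigma$-algebra that contains the analytic sets and is closed under continuous
preimages. If some $Y \in \Delta$ agreed with generatability on descriptions of
closed collections, then the reductions above would put every set of $\gclass$ in
$\Delta$. This would make $\gclass$ closed under complements, contrary to
\rf{stmt:class}.
\end{proof}

Since the proof excludes all of $\Delta$, it also excludes criteria given by a
parity game with finitely many priorities, where the priority of each position
depends continuously on the description. In such a game both players' winning
conditions are $\Pthree$. By determinacy, the criterion and its negation then both
lie in $\gclass$.

\section{Extensions and Generalizations}
\label{sec:extend}

\subsection{Generation with Noise and Omissions}

Generation has also been studied when the adversary may include finitely many
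strings outside the target, or omit finitely many strings of it
\cite{noisy,bai}. Call $\coll$ {\em robustly generatable} if there is a generator
whose outputs eventually lie in $K - S_t$, for every $K \in \coll$ and every
enumeration of a set that differs from $K$ in finitely many strings.

\begin{stmt}
Each of the collections $\coll_A$ and $\cls_c$ is robustly generatable if and
only if it is generatable. Hence \rf{stmt:consequences}(d), the lower bound in
\rf{stmt:closed}, and the final assertion of \rf{stmt:closed} also hold for
robust generation.
\label{stmt:robust}
\end{stmt}

\begin{proof}
Robust generatability implies generatability. Conversely, if one of these
collections is generatable, then II has a winning strategy $\tau$ in the
corresponding game. Our proofs that $G_\tau$ succeeds used only the last sentence
of \rf{stmt:generator}. So it is enough to prove that sentence when the enumerated
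set $K'$ differs finitely from $M_\sigma - D$.

Let $q$ be a prefix of $\sigma * \tau$ of even length. The set $K'$ has infinitely
many strings at $q\,\sigma(q)$. It has finitely many strings at the other child of
$q$, and for all but finitely many $q$ it has none there. From some step on, the
comparison in \rf{def:generator} therefore selects $\sigma(q)$ at each of the
exceptional $q$. After that step, every $q_t$ is a prefix of $\sigma * \tau$, and
$|q_t| \to \infty$ as before. The outputs then lie in $M_\sigma - S_t$, so the
wrong ones lie in $D$.
\end{proof}

Note also that $G_\tau$ never repeats an output, so forbidding repetition does not
affect these conclusions.

\subsection{The Computational Power Needed by a Generator}

For countable collections, Kleinberg and Mullainathan turn their generating
function into an algorithm using membership queries. For closed collections,
even a decision procedure for the traces is far from sufficient. Recall that a
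function is {\em hyperarithmetic} if it can be computed from an iterate of the
halting problem along a computable ordinal.

\begin{stmt}
There is a generatable closed collection with a computable description that has
no successful hyperarithmetic generator.
\label{stmt:hyp}
\end{stmt}

\begin{proof}
Take a set $Z \subseteq \N$ that is $\Sigma^1_1$ but not $\Pi^1_1$. There are
uniformly computable trees $W_n$ of finite sequences of integers such that
$n \in Z$ if and only if $W_n$ has an infinite branch. Read II's bits as a
sequence of integers, with the block $1^m0$ standing for $m$. Let $c_n(p) = 0$ if
the last move of $p$ is a move of II that completes a block, and the integers
spelled so far form a node of $W_n$. Otherwise let $c_n(p) = |p|$. Player II wins
a play of $A(c_n)$ exactly when its bits spell an infinite branch of $W_n$. By
\rf{stmt:traces} and \rf{stmt:closed-equiv}, the collections $\cls_{c_n}$ have
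uniformly computable descriptions, and $\cls_{c_n}$ is generatable if and only if
$n \in Z$.

The statement ``$G$ generates $\cls_{c_n}$'' is $\Pi^1_1$ in $(n,G)$, since it
asserts an arithmetical property of all enumerations. Kleene's theorem on
restricted quantification says that $\Pi^1_1$ is closed under the quantifier
``there exists a hyperarithmetic $G$'' \cite[4D.3]{moschovakis}. If every
generatable $\cls_{c_n}$ had a successful hyperarithmetic generator, then $Z$
would be $\Pi^1_1$, a contradiction.
\end{proof}

\section{Concluding Remarks}
\label{sec:final}

Generation is possible for many more collections than identification, but its
boundary is much harder to describe. Both facts come from the same feature of
the model: a string that has appeared is settled forever, while a string that has
not appeared may only be late. A nested chain of consistent languages lets a
generator succeed without resolving this uncertainty. It also lets an adversary
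keep its options open until they converge to a single play of an arbitrary game.

Several questions remain. Our generators are deterministic, and our adversaries
react to their outputs. The constructions do not address randomized generators
facing an enumeration fixed in advance, since a randomly chosen long suffix will
usually avoid a thin set. We also do not know whether an analytic collection with
a spoiler must contain a non-generatable Borel subcollection; a positive answer
would give a converse to \rf{stmt:consequences}(c). Finally, a combinatorial
obstruction may still exist under structural assumptions such as finite VC
dimension, and it would be interesting to know how much structure is needed.

\end{document}
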